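\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb{C}} \def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}} \def\P{\mathbb{P}}
\def\E{\mathbb{E}} \def\F{\mathbb{F}} \def\W{\mathbb{W}}
\def\cZ{\mathcal{Z}} \def\cO{\mathcal{O}} \def\cF{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span} \DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lev}{lev}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Vector Bundles on Infinite Dimensional Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

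\begin{abstract}
Let $\cZ=G/Q$ be the flag manifold of a generalized flag, where $G$ is
$SL(\infty;\C)$, $SO(\infty;\C)$ or $Sp(\infty;\C)$. The theorem of Barth,
Van de Ven, Tyurin and Sato says that on $\cZ=\P^\infty$ every vector bundle of
finite rank is a direct sum of line bundles. We determine all the $\cZ$ with
that property, and all the $\cZ$ on which every bundle of finite rank is
homogeneous. For $G=SL(\infty;\C)$, every bundle is homogeneous if and only if
no two consecutive quotients of the flag are both finite dimensional. Every
bundle is a sum of line bundles if and only if, in addition, each finite
dimensional quotient has dimension $1$. This answers a question of Penkov and
Tikhomirov. It also covers manifolds that contain no projective plane, such as
the manifold of maximal flags ordered by $\Q$. There the proof restricts a bundle
to a product of two smaller flag manifolds, like the base cycles in Wolf's theory of infinite dimensional flag
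domains.
\end{abstract}

\section{Introduction.}

This paper is concerned with holomorphic vector bundles of finite rank on the
flag manifolds $\cZ=G/Q$ of the classical direct limit groups. On $\P^\infty$
every such bundle is a direct sum of line bundles (\cite{BV1974}, \cite{T1976},
\cite{S1977}). Sato \cite{S1977} proved Hartshorne's conjecture that every bundle
on the Grassmannian of $k$--planes in $\C^\infty$ is homogeneous, and he studied
the corresponding problem for the other classical groups \cite{S1979}. Later work
treated the remaining direct limits of Grassmannians, several isotropic
Grassmannians, and complete intersections in Grassmannians (\cite{DoP2003},
\cite{PT2011}, \cite{PT2015}, \cite{E2015}). See \cite{IP2017} for a survey.

Much less is known for the manifolds of generalized flags of Dimitrov and Penkov
\cite{DiP2004}. Penkov and Tikhomirov \cite[Theorem 6.6]{PT2015} proved that
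every bundle is a sum of line bundles when the flag is ordered by a subset of
$\Z$ and all its quotients $F''/F'$ are infinite dimensional. They asked whether
the hypothesis on the order can be dropped. Earlier \cite{PT2007} they had
observed that, in all known cases, a bundle on a direct limit of compact
homogeneous spaces is homogeneous at all large stages, and they suggested that
this is a general phenomenon.

We answer their question affirmatively, and for generalized flags we find exactly
when that phenomenon occurs. The only obstruction is what we call a
{\em finite node}, which gives an equivariant fibration of $\cZ$ with finite
dimensional fibers. If there is no finite node, the bundles on $\cZ$ are
classified by the finite dimensional representations of the Levi component of
$Q$. If there is one, some bundle is not homogeneous. This holds for every
generalized flag and for all the classical groups.

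The method has a parallel in Wolf's study of infinite dimensional flag domains
\cite{W2016}. There a flag manifold is exhausted by finite dimensional ones with
compatible Cartan subgroups. A splitting $V=V_+\oplus V_-$ singles out a
{\em base cycle}, which is a product of two smaller flag manifolds, and the domain
is studied through the translates of that cycle. We restrict a bundle to such a
product and regard it as a family of bundles on one factor, parameterized by the
other. We then show that the family is constant in almost every direction.

In Section \ref{sec2} we fix the notation and collect the facts that we need about
bundles on direct limits.

In Section \ref{sec3} we introduce finite nodes. We show that they account for all
nonsplit extensions between irreducible homogeneous bundles, and we use them to
construct bundles that are not homogeneous.

In Section \ref{sec4} we treat flags that have at least one infinite dimensional
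quotient. Here $\cZ$ is closely related to a tower of fibrations with fiber
$\P^\infty$, and the argument is in the spirit of Sato's.

Section \ref{sec5} contains the main new step. If all quotients of the flag are
finite dimensional, $\cZ$ need not contain a projective plane, and the degrees of
a bundle on the lines of $\cZ$ can grow arbitrarily fast along an exhaustion. We
bound the number of directions in which a family of bundles on a curve can vary,
by intersecting its jump loci with translates of one fixed flag manifold. It
follows that an indecomposable bundle, restricted to a suitable infinite
dimensional submanifold and twisted by a line bundle, descends to one of the
manifolds of Section \ref{sec4}.

In Section \ref{sec6} we pass to the limit and prove the structure theorems.
Theorem \ref{filtration} says that, even in the presence of finite nodes, every
bundle is an iterated extension of homogeneous ones. It excludes a short list of
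order types, for which we do not know whether its conclusion holds. The
classification, Theorem \ref{main}, has no exceptions.

\section{Basics.}\label{sec2}

We describe flag manifolds by roots, so that the four classical types can be
treated together.

\subsection{Flag Manifolds.}

Let $I$ be a countably infinite set. The root system $\Delta$ of type $A$ consists
of the $\varepsilon_i-\varepsilon_j$ with $i\ne j$ in $I$. That of type $D$
consists of the $\pm\varepsilon_i\pm\varepsilon_j$. For type $B$ one adds the
$\pm\varepsilon_i$, and for type $C$ the $\pm2\varepsilon_i$. We call $B$, $C$ and
$D$ the {\bf isotropic} types. Let $G$ be the corresponding direct limit group. In
the orthogonal case we take the spin group, which does not change the flag
manifolds.

Fix a function $\tau:I\to\Q$, nonnegative in the isotropic types, and extend it
linearly to $\Delta$. The roots with $\tau(\alpha)\geqq0$ define a parabolic
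subgroup $Q$. Its Levi component $L$ has root system
$\Delta_L=\{\alpha\mid\tau(\alpha)=0\}$. We write $\cZ=G/Q$ and denote the base
point by $o$.

Every countable linear order embeds in $\Q$, so these $\cZ$ are just the manifolds
of generalized flags, and of isotropic generalized flags, of \cite{DiP2004}. In
type $A$ the pairs $F'\subset F''$ of the flag are
$$
\Span\{e_i\mid\tau(i)>t\}\subset\Span\{e_i\mid\tau(i)\geqq t\},\qquad t\in\tau(I).
$$
In the isotropic types the same formula, for $t>0$, gives the isotropic pairs.

The nonempty level sets of $\tau$ are the {\bf blocks}. They are ordered by $\tau$,
and two blocks are {\bf consecutive} if no block lies between them. In the
isotropic types $\tau^{-1}(0)$, if it is not empty, is the {\bf middle} block.

Fix a linear order $\succ$ on $I$ such that $\tau(i)>\tau(j)$ implies $i\succ j$.
The positive roots are the $\varepsilon_i-\varepsilon_j$ with $i\succ j$ and the
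roots of the form $\varepsilon_i+\varepsilon_j$, $\varepsilon_i$ or
$2\varepsilon_i$. A positive root is {\bf simple} if it is not a sum of two
positive roots. There may be no simple roots at all.

For $J\subset I$, the roots supported in $J$ form a root system $\Delta_J$, with
group $G_J$, Levi subgroup $L_J$ and flag manifold $\cZ_J=G_J(o)$. Then $\cZ$ is
the direct limit of the projective manifolds $\cZ_J$, $J$ finite. The words
``for large $J$'' mean ``for all finite $J$ that contain a certain finite set''.
A root that is simple in $\Delta_J$ need not be simple in $\Delta$.

\subsection{Vector Bundles.}

A {\bf bundle} on $\cZ$ is a system of holomorphic vector bundles of one finite
rank on the $\cZ_J$, with compatible identifications under restriction. Subbundles
and homomorphisms are defined stage by stage. The starting point is

\begin{theorem}\label{bvts} {\rm (\cite{BV1974}, \cite{T1976}, \cite{S1977})}
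Every bundle on $\P^\infty$ is a direct sum of line bundles.
\end{theorem}

The degrees of those line bundles are determined by the Chern classes on any $\P^n$
with $n$ at least the rank. So if $f:\P^\infty\to\cZ$ is a morphism and $\E$ is a
bundle on $\cZ$, the splitting type of $(g\circ f)^*\E$ is the same for all
$g\in G$.

\begin{lemma}\label{limits}
Let $\E$ and $\F$ be bundles on $\cZ$.

{\rm (i)} For each finite $J$ there is a finite $J'\supset J$ such that every
homomorphism $\F\to\E$ over $\cZ_J$ that extends to $\cZ_{J'}$ extends to $\cZ$.

{\rm (ii)} A short exact sequence of bundles that splits on each $\cZ_J$ splits on
$\cZ$.

{\rm (iii)} If $\E$ is indecomposable, so is $\E|_{\cZ_J}$ for large $J$.
\end{lemma}

\begin{proof}
Take a cofinal chain of finite sets. In an inverse sequence of nonempty finite
dimensional affine spaces, the images in any one term stabilize, and the stable
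images map onto one another. Applied to homomorphisms this gives (i), and applied
to splittings it gives (ii).

If every $\E|_{\cZ_J}$ is decomposable, each stable image of the algebras
$\End(\E|_{\cZ_J})$ contains an idempotent other than $0$ and $1$. Idempotents lift
along surjections of finite dimensional algebras, so $\End(\E)$ contains one too.
Since decomposability passes to smaller $J$, this proves (iii).
\end{proof}

We also need a standard fact in finite dimensions.

\begin{lemma}\label{trivial}
Let $H$ be a complex semisimple group with Borel subgroup $B$. A vector bundle on
$H/B$ is trivial if it is trivial on every fiber of each of the
$\P^1$--fibrations $H/B\to H/P_\alpha$, $\alpha$ simple.
\end{lemma}

\begin{proof}
A Bott--Samelson resolution of $H/B$ is a tower of $\P^1$--bundles with sections.
At each stage the pullback of our bundle is trivial on the fibers, so it is the
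pullback of its restriction to the section. By induction it is trivial. The
resolution is birational, so the bundle itself is trivial.
\end{proof}

\subsection{Homogeneous Bundles.}

A {\bf weight} is a function $\lambda:I\to\Q$, taken modulo constants in type $A$,
that is integral on all coroots. It is {\bf admissible} if
$\langle\lambda,\beta^\vee\rangle\geqq0$ for all positive $\beta\in\Delta_L$, with
equality for all but finitely many. An admissible weight is orthogonal to each
infinite dimensional simple factor of $L$. It is the highest weight of a finite
dimensional irreducible $L$--module $M_\lambda$, and we write
$$
\E_\lambda=G\times_QM_\lambda^*\,.
$$
The line bundles on $\cZ$ are the $\E_\lambda$ with $\lambda\perp\Delta_L$. Each
$\E_\lambda^*\otimes\E_{\lambda'}$ is a finite direct sum of bundles $\E_\mu$. A
bundle is {\bf homogeneous} if the action of $G$ lifts to it.

We use Bott's theorem \cite{B1957} in degrees $0$ and $1$. On $\cZ_J$, an
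irreducible homogeneous bundle $\E_\mu$ has a nonzero section just when $\mu$ is
dominant for $\Delta_J$. It has $H^1\ne0$ just when
\begin{equation}\label{bott}
\mu=s_\alpha(\nu)-\alpha\quad\text{with $\alpha$ simple in $\Delta_J$ and $\nu$
dominant for $\Delta_J$},
\end{equation}
and then $H^1$ is dual to the irreducible $G_J$--module of highest weight $\nu$.
See \cite{DPW2002} for the theory on direct limits.

\begin{lemma}\label{simple}
The $\E_\lambda$ are indecomposable and mutually nonisomorphic. The same holds for
the restrictions of any finite number of them to $\cZ_J$, for large $J$.
\end{lemma}

\begin{proof}
We may assume that $\cZ$ is not a point. Suppose that
$\E_\lambda\cong\E_{\lambda'}$ on $\cZ_J$. Comparison of first Chern classes puts
$\lambda-\lambda'$ in the span of the roots of $L_J$. The same then holds for the
weight $\mu$ of each summand of $\E_\lambda^*\otimes\E_{\lambda'}$. A nonzero
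dominant weight of a simple group involves every simple root, so only the summands
with $\mu=0$ have sections. By Schur's Lemma, $\lambda=\lambda'$ on $J$ and
$\End(\E_\lambda|_{\cZ_J})=\C$.
\end{proof}

\begin{definition}
For finite $J$, a vector bundle on $\cZ_J$ is {\bf filtered} if it has a filtration
by subbundles whose quotients are $G_J$--homogeneous.
\hfill$\diamondsuit$
\end{definition}

One can refine such a filtration so that the quotients are irreducible. If
$J\subset J'$, a filtered bundle on $\cZ_{J'}$ restricts to a filtered bundle on
$\cZ_J$.

\section{Finite Nodes.}\label{sec3}

We now isolate the feature of a flag that produces nonsplit extensions.

\begin{definition}
A {\bf finite node} of $\cZ$ is a simple root $\alpha$ of $\Delta$ that does not
belong to $\Delta_L$ and is orthogonal to all but finitely many roots of
$\Delta_L$.
\hfill$\diamondsuit$
\end{definition}

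The last condition says that the support of $\alpha$ meets only finite blocks. From
the list of roots we see that $\cZ$ has a finite node if and only if one of the
following holds.
\begin{equation}\label{nodes}
\begin{aligned}
&\text{(a) Two consecutive blocks are both finite.}\\
&\text{(b) The type is isotropic, and there is a lowest block that is finite,}\\
&\phantom{\text{(b) }}\text{is not the middle block, and in type $D$ has at least
two elements.}
\end{aligned}
\end{equation}

\begin{proposition}\label{h1}
Let $\mu$ be admissible. Either $H^1(\cZ_J;\E_\mu)=0$ for large $J$, or
$\mu=s_\alpha(\nu)-\alpha$ where $\alpha$ is a finite node and $\nu$ is dominant
for $\Delta$.
\end{proposition}

\begin{proof}
Suppose that $H^1\ne0$ along a cofinal chain of sets $J$. Let $\alpha_J$ be the
root in (\ref{bott}). Then $\langle\mu,\alpha_J^\vee\rangle\leqq-2$, so
$\alpha_J\notin\Delta_L$. The reflection in $\alpha_J$ permutes the other positive
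roots $\gamma$ of $\Delta_J$, so for those roots
\begin{equation}\label{lower}
\langle\mu,\gamma^\vee\rangle\geqq-\langle\alpha_J,\gamma^\vee\rangle .
\end{equation}
If $J\subset J'$ and $\alpha_J\ne\alpha_{J'}$, apply (\ref{lower}) on $J'$ with
$\gamma=\alpha_J$. It gives $\langle\alpha_{J'},\alpha_J^\vee\rangle\geqq2$, so
$\alpha_{J'}$ is longer than $\alpha_J$. Thus $\alpha_J$ is eventually a fixed root
$\alpha$. That root is simple in $\Delta$, and $\nu=s_\alpha(\mu+\alpha)$ is
dominant.

Suppose that the support of $\alpha$ meets an infinite block. Then $\alpha$ is not
orthogonal to the corresponding simple factor of $L$. So for large $J$ some root
$\gamma$ of that factor is simple in $\Delta_J$ and has
$\langle\alpha,\gamma^\vee\rangle<0$. By (\ref{lower}),
$\langle\mu,\gamma^\vee\rangle>0$. That is impossible because $\mu$ is admissible.
\end{proof}

\begin{proposition}\label{nonhomog}
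If $\cZ$ has a finite node, then it carries a bundle that is not homogeneous.
\end{proposition}

\begin{proof}
Let $\alpha$ be a finite node. Adjoin it to the simple roots of $L_J$. That defines
equivariant fibrations $\pi:\cZ_J\to\cZ'_J$. The fiber depends only on $\alpha$ and
on the simple factors of $L_J$ that are not orthogonal to $\alpha$, so it is the
same for all large $J$.

Choose a nonzero dominant weight $\nu\perp\Delta_L$, for example the characteristic
function of a suitable set $\{i\mid\tau(i)\geqq t\}$. Then
$\mu=s_\alpha(\nu)-\alpha$ is admissible. By Bott's theorem on the fibers,
$\pi_*\E_\mu=0$, and $R^1\pi_*\E_\mu$ is the irreducible homogeneous bundle
$\E'_\nu$ on $\cZ'_J$. Thus
$$
H^1(\cZ_J;\E_\mu)=H^0(\cZ'_J;\E'_\nu).
$$
These spaces map onto one another under restriction. Their dimensions tend to
infinity, while the rank of $\E'_\nu$ is fixed. So there is a compatible system of
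sections that vanishes at the base point but is not identically zero. It defines an
extension $0\to\E_\mu\to\E\to\cO\to0$ on $\cZ$.

On a fiber $\Phi$ of $\pi$ we have $h^0(\Phi;\E)=1$ if the section vanishes at
$\pi(\Phi)$, and $h^0(\Phi;\E)=0$ otherwise. Both cases occur, and $G$ is
transitive on the fibers. So $\E$ is not homogeneous.
\end{proof}

\begin{example}
The manifold of flags $F_1\subset F_2\subset\C^\infty$, $\dim F_k=k$, has the
finite node $\varepsilon_1-\varepsilon_2$. The construction gives a bundle of rank
$2$ whose splitting type on the line $\P(F_2)$ varies with $F_2$.
\hfill$\diamondsuit$
\end{example}

\section{Flags with an Infinite Block.}\label{sec4}

The goal of this section is Proposition \ref{infinite}. We begin with the manifolds
that occur as building blocks.

\subsection{Quadrics and Maximal Isotropic Subspaces.}

The next lemma is essentially known; compare \cite{S1979} and \cite{PT2015}. We
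include a short deduction from Theorem \ref{bvts}.

\begin{lemma}\label{symmetric}
Let $M=\varinjlim M_n$ be the infinite dimensional quadric, spinor manifold or
Lagrangian Grassmannian. Every bundle $\E$ on $M$ is a direct sum of line bundles.
\end{lemma}

\begin{proof}
There is a morphism $f:\P^\infty\to M$ that carries some line onto a line of $M$.
In the first two cases $M$ contains a linear $\P^\infty$. In the third we send
$[t:u]$ to the graph of the symmetric matrix $(u_iu_j/t^2)$. Its nonzero Pl\"ucker
coordinates are $t^2$ and the $\pm u_iu_j$, so this is a morphism, and it maps each
line through $[1:0]$ two--to--one onto a line. The group is transitive on the lines
of $M$. By the remark after Theorem \ref{bvts}, $\E$ has the same splitting type on
all of them.

The lines through $x\in M_n$ form a quadric, a Grassmannian of $2$--planes or a
projective space. Their Harder--Narasimhan filtrations define a morphism from that
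manifold to a manifold of flags in the fiber $\E_x$. For large $n$ the source has
Picard number $1$ and larger dimension than the target, so the morphism is
constant. Hence those filtrations come from a filtration of $\E|_{M_n}$ by
subbundles.

Each quotient, after a twist, is trivial on all lines. Apply Lemma \ref{trivial} to
its pullback to the full flag manifold; it shows that the quotient is a sum of
copies of one line bundle. Line bundles on $M_n$ have no $H^1$, so $\E|_{M_n}$
splits. Now use Lemma \ref{limits}(iii).
\end{proof}

\subsection{Towers.}

\begin{lemma}\label{tower}
Suppose that $I$ consists of one infinite block $I_\infty$ and finitely many blocks
of one element, none of the latter being the middle block. Then every bundle $\E$
on $\cZ$ has a filtration by subbundles whose quotients are line bundles.
\end{lemma}

\begin{proof}
We use induction on the number of finite blocks. If there are none, $\cZ$ is a
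point or Lemma \ref{symmetric} applies. Otherwise let $\{i\}$ be a block
consecutive to $I_\infty$, and change $\tau(i)$ to $\tau(I_\infty)$. That gives a
fibration $\pi:\cZ\to\cZ'$ whose fiber is $\P^\infty$ or the infinite quadric. One
of $\E_{\pm\varepsilon_i}$ restricts to the ample generator on the fibers; call it
$\cO(1)$.

The bundle $\E$ splits on each fiber, and the Chern classes show that the splitting
type is constant. Let $a$ be the largest degree that occurs. By Grauert's theorem,
$\E'=\pi_*\E(-a)$ is locally free at each large finite stage and commutes with base
change. So it is a bundle on $\cZ'$, and $(\pi^*\E')(a)$ is a subbundle of $\E$.
Apply the induction hypothesis to $\E'$, and repeat the argument with the quotient
of $\E$ by this subbundle.
\end{proof}

\subsection{Descent.}

\begin{proposition}\label{infinite}
Suppose that some block is infinite. If $\E$ is a bundle on $\cZ$, then
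$\E|_{\cZ_J}$ is filtered for every finite $J$.
\end{proposition}

\begin{proof}
Let $I_\infty$ be an infinite block. We may replace $I$ by $J\cup I_\infty$, so
$I=I^+\cup I_\infty\cup I^-$ with $I^+$ finite and above $I_\infty$, and $I^-$
finite and below it. It is enough to prove the assertion for large $J$.

Perturb $\tau$ on $I^+\cup I^-$, respecting $\succ$, so that each of those indices
becomes a block that is not the middle block. This gives a fibration
$\pi:\cZ^\sharp\to\cZ$ with finite dimensional fibers. By Lemma \ref{tower},
$\pi^*\E$ is an iterated extension of line bundles $\E_{\mu_1},\dots,\E_{\mu_r}$ on
$\cZ^\sharp$.

If a weight $\mu$ has constant value $b$ on $I_\infty$, define its {\em level} by
$$
\lev(\mu)=
\begin{cases}
\sum_{i\in I^+}(\mu(i)-b)-\sum_{i\in I^-}(\mu(i)-b)&\text{in type $A$,}\\
b+\sum_{i\in I^+}\mu(i)&\text{in the isotropic types.}
\end{cases}
$$
This is linear in $\mu$. A nonzero dominant weight has positive level. The roots of
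$L$ that are supported in a finite block have level $0$. So does each finite node
of $\cZ^\sharp$, for it is either supported in $I^-$ or of the form
$\varepsilon_i-\varepsilon_j$ with $i,j\in I^+$. Thus $\lev(\mu)=\lev(\nu)$ in the
second alternative of Proposition \ref{h1}. For a given line bundle $\E_\mu$ on
$\cZ^\sharp$ and large $J$, we conclude that
\begin{equation}\label{levels}
\begin{aligned}
&\text{if }\lev(\mu)<0\text{ then }
  H^0(\cZ^\sharp_J;\E_\mu)=0=H^1(\cZ^\sharp_J;\E_\mu);\\
&\text{if }\lev(\mu)=0\text{ then $G_J$ acts trivially on }
  H^1(\cZ^\sharp_J;\E_\mu).
\end{aligned}
\end{equation}
We use this for only finitely many $\mu$, so we now fix one large $J$ and work on
$\cZ^\sharp_J$.

By the first line of (\ref{levels}) we can interchange two adjacent quotients of
the filtration whenever the earlier one has the smaller level. So $\pi^*\E$ has
subbundles $\W_t$ such that $\W_t$ is built from the $\E_{\mu_k}$ of level
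$\geqq t$, and $\pi^*\E/\W_t$ from those of level $<t$. Differentiation along the
fibers of $\pi$ gives a homomorphism
$$
\W_t\to(\pi^*\E/\W_t)\otimes\Omega^1_\pi\,.
$$
The bundle $\Omega^1_\pi$ is built from line bundles of level $0$. By
(\ref{levels}) the homomorphism is zero. As in the Grauert--M\"ulich argument
\cite[Chapter II, \S2]{OSS1980}, $\W_t$ is constant along the fibers, so it is the
pullback of a subbundle of $\E|_{\cZ_J}$.

Each quotient of the filtration $\{\W_t\}$ is an iterated extension of line bundles
of one level. We show by induction on its length that it is homogeneous, with an
equivariant filtration by those line bundles. At each step, (\ref{levels}) says
that all composition factors of the $G_J$--module of extension classes are trivial.
As $G_J$ is semisimple, the extension class is invariant and is represented by an
equivariant extension. Finally, apply $\pi_*$. It shows that the quotients of the
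descended filtration are homogeneous on $\cZ_J$.
\end{proof}

\section{Cycles and Their Translates.}\label{sec5}

We turn to flags whose blocks all are finite. In type $A$, a finite set
$J\subset I$ gives a splitting $V=V_+\oplus V_-$ with $V_-=\Span\{e_i\mid i\in J\}$.
The orbit of $o$ under $SU(\infty,|J|)$ is open, and its base cycle is the product
$\cZ_J\times\cZ_{I\setminus J}$; see \cite[\S5.2]{W2016}. Products of this kind
exist in every type. We will restrict a bundle to the product of a curve in the
first factor and a manifold of complete flags in the second. The first two
subsections deal with that manifold of complete flags.

\subsection{Translates of a Small Flag Manifold.}\label{ssec5a}

Fix an integer $c\geqq1$ and let $m=c^3+1$. For $N\geqq m$ let $X_N$ be the
manifold of complete flags in the space with ordered basis
$e_1,\dots,e_N,f_1,\dots,f_m$. Insertion of $e_{N+1}$ embeds $X_N$ in $X_{N+1}$.
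Write
$$
X=\varinjlim X_N\qquad\text{and}\qquad Y=X_m\,.
$$
Let $p_k$ be the $\P^1$--fibration of $X_N$ that forgets the subspace $F_k$ of
dimension $k$. Its fibers are the {\bf $k$--lines}. If $k<N$, a $k$--line of $X_N$
is a $k$--line of $X_{N+1}$, so we can speak of $k$--lines in $X$.

The new basis vectors are inserted in the interior of the flag. That makes $Y$
large in every $X_N$, in the following sense.

\begin{lemma}\label{big}
Every Schubert class of $X_N$ of codimension $\leqq c$ has nonzero restriction to
$Y$.
\end{lemma}

\begin{proof}
Let $\delta=c^3$ and $n=2m$. We first show that a product of nonzero homogeneous
classes on $Y$ is nonzero if its codimension is $\leqq\delta$. In that range
$H^*(Y;\C)$ agrees with the quotient of $\C[x_1,\dots,x_n]$ by the first $\delta$
power sums. That quotient is a complete intersection of dimension $n-\delta$. By
the Vandermonde determinant, it is singular only at points with fewer than $\delta$
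distinct coordinates. Those have codimension $\geqq n-2\delta+1\geqq2$ in it. So it
is a normal cone, and its coordinate ring is a domain.

Now let $S_w\subset X_N$ be the Schubert variety of codimension $\ell(w)\leqq c$.
The permutation $w$ has at most $c$ descents. By the tableau criterion for the
Bruhat order \cite{BB1996}, $S_w$ is defined by one Grassmannian Schubert condition
on $F_k$ for each descent $k$. The partition of that condition has at most $c$
boxes, so it lies in the rectangle $\rho_k$ with $\min(c,k)$ rows and
$\min(c,N+m-k)$ columns. Hence $S_w$ contains $\bigcap_k\Omega_k$, where $\Omega_k$
is defined by the condition $\rho_k$ on $F_k$.

The class of $\Omega_k$ is the Schur class $s_{\rho_k}(F_k^*)$. On $Y$, the bundle
$F_k$ is the sum of a trivial bundle and the tautological bundle of rank $k'$, where
$$
k'=k\ \text{ if }k\leqq m,\qquad k'=m\ \text{ if }m\leqq k\leqq N,\qquad
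k'=k-N+m\ \text{ if }k\geqq N.
$$
In each case $\rho_k$ fits into a $k'\times(2m-k')$ rectangle, so
$[\Omega_k]|_Y\ne0$. The product of these classes has codimension $\leqq c^3$, so it
is not zero. Therefore $Y$ meets every translate of $\bigcap_k\Omega_k$, and hence
every translate of $S_w$. By Kleiman's transversality theorem \cite{K1974}, the
intersection with a general translate is proper. It is not empty, so its class is
not zero.
\end{proof}

\subsection{Jump Loci.}

Let $\Gamma$ be a smooth connected projective curve. If $\F$ is a bundle on
$\Gamma\times X$, we write $\F_y$ for its restriction to $\Gamma\times\{y\}$. The
Euler characteristic $\chi$ of $\F_y$ does not depend on $y$.

\begin{proposition}\label{jump}
Let $h\geqq1$ and suppose that $c\geqq h(h-\chi)$. Then
$$
D=\{y\in X\mid h^0(\Gamma;\F_y)\geqq h\}
$$
is a union of $k$--lines for all but finitely many $k$.
\end{proposition}

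\begin{proof}
If $h\leqq\chi$ then $D=X$, so let $h>\chi$. Locally on $X_N$, $H^0(\Gamma;\F_y)$
is the kernel of a map of vector bundles whose ranks differ by $\chi$. So each
irreducible component of $D_N=D\cap X_N$ has codimension at most
$h(h-\chi)\leqq c$.

Fix a projective embedding of $Y$ by a complete linear system. We claim that there
is a number $d$, independent of $N$, with this property: for general
$g\in SL(N+m;\C)$, the degrees of the irreducible components of $Y\cap g^{-1}D_N$
add up to at most $d$.

Choose an effective divisor $T$ on $\Gamma$ such that $H^1(\Gamma;\F_y(T))=0$ and
$h^0(\Gamma;\F_y(T))\geqq h$ for all $y\in Y$. The same holds on $gY$ for $g$ in a
Zariski open neighborhood of the identity. For those $g$ the spaces
$H^0(\Gamma;\F_{gy}(T))$ and $H^0(T;\F_{gy}(T)|_T)$ form vector bundles $A_g$ and
$B_g$ on $Y$. The restriction map $A_g\to B_g$ has kernel $H^0(\Gamma;\F_{gy})$ at
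$y$. So $Y\cap g^{-1}D_N$ is the zero set of a section of
$$
H_g=\Lambda^sA_g^*\otimes\Lambda^sB_g\,,\qquad s=\rank A_g-h+1 .
$$
Choose $t\geqq1$ so that $H_1^*(t)$ is $0$--regular in the sense of Castelnuovo and
Mumford. Neither $T$ nor $t$ depends on $N$. Regularity is an open condition, so
$H_g^*(t)$ is generated by its sections for general $g$. Then $Y\cap g^{-1}D_N$ is
cut out in $Y$ by forms of degree $t$. B\'ezout's inequality \cite[\S12.3]{F1998}
proves the claim, with $d=t^{\dim Y}\deg Y$.

Write the class of each irreducible component $C$ of $D_N$ as
$\sum_wn_{C,w}[S_w]$, with integers $n_{C,w}\geqq0$ and $\ell(w)\leqq c$. Apply
Kleiman's theorem to the components and to their pairwise intersections. For
general $g$, $Y\cap g^{-1}C$ is generically reduced and represents $[C]|_Y$, and
none of its components lies in $g^{-1}C'$ for $C'\ne C$. By Lemma \ref{big}, each
$[S_w]|_Y$ has degree at least $1$. Hence
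$$
{\sum}_C{\sum}_w\,n_{C,w}\leqq d .
$$
So at most $cd$ integers $k$ are descents of some $w$ with $n_{C,w}\ne0$ for some
$C$. For any other $k$, each $[C]$ is a pullback under $p_k$. Then
$(p_k)_*[C]=0$, so $\dim p_k(C)<\dim C$, and $C$ is a union of $k$--lines.

If $D$ failed to be a union of $k$--lines for $cd+1$ values of $k$, all those
failures would already occur in one $X_N$. We have just excluded that.
\end{proof}

Let $\ell_k$ denote the $k$--line through the base point $o$ of $X$.

\begin{corollary}\label{balanced}
Let $\E$ be a bundle of rank $r$ on $\Gamma\times X$ such that $\E_o$ is
indecomposable. Let $e=\dim\End(\E_o)$ and $\chi=r^2\chi(\cO_\Gamma)$, and suppose
that $c\geqq(e+1)(e+1-\chi)$. Then for each large $k$ there is an integer $a_k$
such that
$$
\E|_{\{\gamma\}\times\ell_k}\cong\cO(a_k)^{\oplus r}\quad\text{for all }
\gamma\in\Gamma.
$$
\end{corollary}

\begin{proof}
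Apply Proposition \ref{jump} to the sets
$$
D'=\{y\mid\dim\Hom(\E_o,\E_y)\geqq e\}\quad\text{and}\quad
D''=\{y\mid\dim\End(\E_y)\geqq e+1\}.
$$
The first contains $o$ and the second does not. So for large $k$ the line $\ell_k$
lies in $D'$ and misses $D''$.

By semicontinuity, $\dim\Hom(\E_o,\E_y)=e$ for $y\in\ell_k$ near $o$. By Grauert's
theorem the identity of $\E_o$ extends, so $\E_y\cong\E_o$ for all but finitely
many $y\in\ell_k$. The remaining $\E_y$ lie in the closure of the orbit of $\E_o$
in a suitable Quot scheme. An orbit in the boundary has smaller dimension, so it
belongs to a bundle with more endomorphisms. As $\ell_k$ misses $D''$, we have
$\E_y\cong\E_o$ for every $y\in\ell_k$.

The algebra $R=\End(\E_o)$ is local because $\E_o$ is indecomposable. The spaces
$\Hom(\E_o,\E_y)$ form a bundle $\mathcal{M}$ of free right $R$--modules of rank
$1$ on $\ell_k$. Evaluation gives $\E\cong\mathcal{M}\otimes_R\E_o$ on
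$\Gamma\times\ell_k$. The fiber of $\E_o$ at $\gamma$ is an $R$--module whose
composition factors all are the residue field $\C$. So $\E|_{\{\gamma\}\times\ell_k}$
is an iterated extension of copies of the one line bundle
$\mathcal{M}\otimes_R\C=\cO(a_k)$. On $\P^1$ such an extension splits.
\end{proof}

\subsection{Restriction to the Base Cycle.}

To use Corollary \ref{balanced} we need room in $I$ for the vectors $f_1,\dots,f_m$.

\begin{definition}
$\cZ$ is {\bf thin} if all blocks are finite and if, after removal of finitely many
blocks, the ordered set of blocks is isomorphic to a subset of $\Z$.
\hfill$\diamondsuit$
\end{definition}

An index is {\em beyond} an increasing sequence of blocks if it is above all of
them, and beyond a decreasing sequence if it is below all of them.

\begin{lemma}\label{order}
If $\cZ$ is thin, it has a finite node. If all blocks are finite and $\cZ$ is not
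thin, there is an infinite strictly monotone sequence of blocks with infinitely many
indices beyond it.
\end{lemma}

\begin{proof}
An infinite subset of $\Z$ has infinitely many consecutive pairs, and finitely many
additional blocks separate only finitely many of them. That proves the first
assertion.

Suppose that all blocks are finite and that there is no sequence as in the second
assertion. Let $U$ be the set of blocks that lie above some infinite increasing
sequence. Each block in $U$ has only finitely many blocks above it. So an infinite
increasing sequence misses $U$ and lies below all of $U$. Hence $U$ is finite. The
same holds for the set of blocks that lie below some infinite decreasing sequence.
After we remove those two sets, every interval between two blocks is finite, since
an infinite interval would contain a monotone sequence. So $\cZ$ is thin.
\end{proof}

\begin{proposition}\label{finite}
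Suppose that all blocks are finite and that $\cZ$ is not thin. If $\E$ is a bundle
on $\cZ$, then $\E|_{\cZ_J}$ is filtered for every finite $J$.
\end{proposition}

\begin{proof}
We may assume that $\E$ is indecomposable, of rank $r$. By Lemma \ref{order} there
are indices $j_1,j_2,\dots$ with $\tau(j_k)$ strictly monotone and with infinitely
many indices beyond them. Enlarge $J$ so that it contains $j_1$ and an index beyond
the sequence, so that $|J|\geqq4$ and $\dim\cZ_J\geqq2$, and so that $\E|_{\cZ_J}$
is indecomposable. The last is possible by Lemma \ref{limits}(iii). Now discard
finitely many terms of the sequence and renumber. We may then assume that
\begin{equation}\label{gap}
\text{all the $\tau(j_k)$ lie strictly between two consecutive elements of
$\tau(J)$.}
\end{equation}

Let $\Gamma\subset\cZ_J$ be a smooth curve obtained by successive hypersurface
sections of high degree. By Serre duality and Serre vanishing,
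$\End(\E|_{\cZ_J})=\End(\E|_\Gamma)$. So $\E|_\Gamma$ is indecomposable. It
determines the numbers $e$ and $\chi$ of Corollary \ref{balanced}. Choose $c$ as in
that corollary and let $m=c^3+1$.

Let $K$ consist of the $j_k$ and of $m$ indices beyond them, chosen outside $J$ and
in distinct blocks. The roots $\varepsilon_i-\varepsilon_j$, $i,j\in K$, generate a
subgroup that commutes with $G_J$. Its orbit through $o$ is the manifold $X$ of
Section \ref{ssec5a}; if the sequence is increasing we make that identification by
passing to dual flags. So we have a morphism
$$
\cZ_J\times X\to\cZ,\qquad(g(o),g'(o))\mapsto gg'(o).
$$
Pull $\E$ back to $\Gamma\times X$ and apply Corollary \ref{balanced}. There is a
$k_0$ such that $\E\cong\cO(a_k)^{\oplus r}$ on $\{\gamma\}\times\ell_k$ for all
$\gamma\in\Gamma$ and $k\geqq k_0$.

For $N>k_0$ let $J_N=J\cup\{j_{k_0},\dots,j_N\}$, and let $k_0\leqq k<N$. By
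(\ref{gap}), $\{j_k\}$ and $\{j_{k+1}\}$ are consecutive blocks of $J_N$. So the
root $\pm(\varepsilon_{j_k}-\varepsilon_{j_{k+1}})$ defines a $\P^1$--fibration
$\pi_k$ of $\cZ_{J_N}$. Its fiber through $\gamma\in\Gamma$ is
$\{\gamma\}\times\ell_k$. We claim that
\begin{equation}\label{allfibers}
\E\cong\cO(a_k)^{\oplus r}\quad\text{on every fiber of }\pi_k\,.
\end{equation}
The fibers where this fails are those on which $\E(-a_k-1)$ has a nonzero section.
That bundle has Euler characteristic $0$ on the fibers, so the condition is locally
the vanishing of a determinant. If (\ref{allfibers}) is false, those fibers
therefore form a nonzero effective divisor on $\cZ_{J_N}$ that misses $\Gamma$.

Let $\nu$ be the dominant weight of that divisor. It has degree $0$ on the complete
intersection curve $\Gamma$, so it is trivial on $\cZ_J$. In other words $\nu$ is
constant on $J$, and zero there in the isotropic types. By (\ref{gap}) and
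dominance, $\nu$ takes that same value at $j_{k_0},\dots,j_N$. So $\nu$ is trivial
on $\cZ_{J_N}$. This contradiction proves (\ref{allfibers}).

Choose an integer valued weight $\lambda$ on $J_\infty=\bigcup J_N$, zero on $J$,
whose line bundle has degree $a_k$ on $\ell_k$ for each $k\geqq k_0$. Let $\cZ'$ be
the flag manifold obtained from $\cZ_{J_\infty}$ by merging all the $j_k$,
$k\geqq k_0$, into one block. The fibers of $\cZ_{J_N}\to\cZ'_{J_N}$ are manifolds
of complete flags. By (\ref{allfibers}) and Lemma \ref{trivial},
$\E\otimes\E_\lambda^*$ is trivial on them. So it descends to $\cZ'_{J_N}$,
compatibly for all $N$, and defines a bundle $\E'$ on $\cZ'$.

Now $\cZ'$ has an infinite block, $\cZ'_J=\cZ_J$, and $\E'|_{\cZ_J}=\E|_{\cZ_J}$.
Proposition \ref{infinite} completes the proof.
\end{proof}

\section{The Structure Theorems.}\label{sec6}

We now assemble the filtrations at the finite stages and read off the
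classification.

\subsection{Passage to the Limit.}

\begin{theorem}\label{filtration}
Suppose that $\cZ$ is not thin. Then every bundle $\E$ on $\cZ$ has a finite
filtration by subbundles whose quotients are of the form $\E_\lambda$, $\lambda$
admissible.
\end{theorem}

\begin{proof}
By induction on $r=\rank\E$, it is enough to find one subbundle $\E_\lambda$. By
Propositions \ref{infinite} and \ref{finite}, each $\E|_{\cZ_J}$ is filtered. Let
$\Sigma_J$ be the set of isomorphism classes of nonzero $L_J$--modules whose
homogeneous bundle is a subbundle of $\E|_{\cZ_J}$ with filtered quotient. These
sets are not empty, and restriction maps $\Sigma_{J'}$ to $\Sigma_J$ for
$J\subset J'$.

We show that $\Sigma_J$ is finite when $\rank G_J>2r$. Take any filtration of
$\E|_{\cZ_J}$ with homogeneous quotients, and let $\omega_1,\dots,\omega_r$ be all
the weights of those quotients. By Borel's description of the cohomology of the full
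flag manifold, $ch_2(\E)$ determines the quadratic form $\sum\omega_i^2$ up to a
multiple of the Killing form. Two such sums differ by a form of rank $\leqq2r$, so
they are equal. Taking traces with respect to the Killing form, we see that
$\sum\|\omega_i\|^2$ does not depend on the filtration. So only finitely many
weights can occur.

An inverse sequence of nonempty finite sets has nonempty limit. So we have a
compatible system of modules in the $\Sigma_J$. Their number of irreducible summands
is eventually constant, and from then on irreducible summands restrict to
irreducible summands. Choose a compatible system of those summands. It gives an
admissible $\lambda$ such that $\E_\lambda|_{\cZ_J}$ is isomorphic to a subbundle of
$\E|_{\cZ_J}$ for every $J$.

The space $H=\Hom(\E_\lambda,\E)$ is an inverse limit of finite dimensional spaces,
hence a Fr\'echet space. Let $U_J\subset H$ consist of the homomorphisms that are
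injective on every fiber over $\cZ_J$. It is the inverse image of a Zariski open
subset of a finite dimensional quotient of $H$, and it is not empty by Lemma
\ref{limits}(i). So it is open and dense. By Baire's theorem the countably many
$U_J$ have a common element. That element embeds $\E_\lambda$ as a subbundle of $\E$.
\end{proof}

\begin{theorem}\label{main}
Let $\cZ=G/Q$ be the manifold of any generalized flag, of type $A$, $B$, $C$ or $D$.
The following are equivalent.

{\rm (i)} $\cZ$ has no finite node.

{\rm (ii)} Every bundle on $\cZ$ is a direct sum of bundles $\E_\lambda$.

{\rm (iii)} Every bundle on $\cZ$ is homogeneous.

\noindent When they hold, $M\mapsto G\times_QM$ is a bijection from the isomorphism
classes of finite dimensional holomorphic $L$--modules onto the isomorphism classes
of bundles on $\cZ$.

Every bundle on $\cZ$ is a direct sum of line bundles if and only if $\cZ$ has no
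finite node and $L$ has no finite dimensional simple factor.
\end{theorem}

\begin{proof}
Assume (i). By Lemma \ref{order}, $\cZ$ is not thin, so Theorem \ref{filtration}
applies. By Proposition \ref{h1},
$H^1(\cZ_J;\E_\lambda^*\otimes\E_{\lambda'})=0$ for large $J$. By Lemma
\ref{limits}(ii) the filtration splits. That gives (ii). Evidently (ii) implies
(iii), and (iii) implies (i) by Proposition \ref{nonhomog}. The summands in (ii) are
unique, by Lemma \ref{simple} and the Krull--Schmidt theorem on a large $\cZ_J$.

Sums of line bundles are homogeneous, so (i) is necessary in the last assertion.
Given (i), Lemma \ref{simple} and (ii) show that every bundle is a sum of line
bundles just when every $\E_\lambda$ has rank $1$. That is the case just when $L$ has
no finite dimensional simple factor.
\end{proof}

We conclude by writing out Theorem \ref{main} for each of the groups, with the help
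of (\ref{nodes}).

\subsection{Flag Manifolds of $SL(\infty;\C)$.}

\begin{corollary}\label{typeA}
Let $\cF$ be a generalized flag in $\C^\infty$, with flag manifold $\cZ$. Every
bundle on $\cZ$ is homogeneous if and only if no two consecutive quotients $F''/F'$
of $\cF$ are both finite dimensional. Every bundle on $\cZ$ is a direct sum of line
bundles if and only if, in addition, each quotient has dimension $1$ or $\infty$.
\end{corollary}

If all quotients are infinite dimensional, every bundle is a sum of line bundles,
whatever the order type of $\cF$. That answers the question of \cite{PT2015}. At the
other extreme, let $\cF$ be maximal, so that $Q$ is a Borel subgroup. Then every
bundle is a sum of line bundles if and only if the quotients of $\cF$ are densely
ordered.

\subsection{Flag Manifolds of $SO(\infty;\C)$ and $Sp(\infty;\C)$.}

\begin{corollary}\label{isotropic}
Let $\cZ$ be the manifold of an isotropic generalized flag. Every bundle on $\cZ$ is
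homogeneous if and only if neither {\rm (a)} nor {\rm (b)} of {\rm (\ref{nodes})}
holds. Every bundle is a direct sum of line bundles if and only if, in addition,
each finite block has one element and, in types $B$ and $C$, there is no finite
middle block.
\end{corollary}

In particular, in every type, a flag whose blocks all are infinite has only sums of
line bundles on its flag manifold.

\end{document}
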